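\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{example}[definition]{Example}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title[The set-indexed L\'evy-It\^o decomposition]
{The set-indexed L\'evy-It\^o decomposition:\\
Uniform convergence and an integral test for lower layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{60G17, 60G51, 60G57, 60G60}

\begin{abstract}
The L\'evy-It\^o decomposition of Herbin and Merzbach is extended to all
set-indexed L\'evy processes, and a necessary and sufficient condition on the
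sample paths is given for it to hold uniformly. For the lower layers of
$[0,1]^N$, this condition is shown to be equivalent to an explicit integral test
on the generating triplet. When the test fails, every version of the process is
almost surely unbounded. The test takes three different forms, according as
$N=2$, $N=3$ or $N\geq4$.
\end{abstract}

\maketitle

\section{Introduction}

A real-parameter L\'evy process is the sum of a Brownian motion with drift and of
its compensated jumps, and the series of jumps converges uniformly on compact
intervals. When the process is indexed by a collection $\A$ of sets, a set can bend
so as to collect positive jumps and avoid negative ones. Uniform convergence then
depends on both the L\'evy measure and the geometry of $\A$. The purpose of this
paper is to determine when it takes place.

Herbin and Merzbach \cite{HM} defined L\'evy processes on a general indexing
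collection and described their laws by a triplet $(\sigma,\gamma,\nu)$. Their
study culminates in a L\'evy-It\^o decomposition \cite[Theorem 7.9]{HM}, modelled
on the multiparameter result of Adler et al.\ \cite{AMSW}. It assumes a property
of the sample paths called $\mathcal C(u)$-ILOL. We will see that this property
forces $\sigma=0$ and $\int_{|x|\leq1}|x|\,\nu(dx)<\infty$, so that the jumps are
absolutely summable. We remove the assumption, and we identify the property of the
paths which is equivalent to a uniform decomposition.

Our main result turns this property into a condition on the triplet for the
lower layers of $[0,1]^N$, one of the two motivating examples of \cite{HM}. Let
\[
H(r)=\frac{\sigma^2}{r^2}+\int_\R\Big(1\wedge\frac{x^2}{r^2}\Big)\,\nu(dx)
\]
be the function of Pruitt \cite{Pr}, without its drift term. We prove that the
process has a bounded version, and that the decomposition is then uniform, if and
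only if
\begin{equation}\label{eq:test}
I_N=\int_0^1\Phi_N\big(r^{N/(N-1)}H(r)\big)\,\frac{dr}{r}<\infty,
\end{equation}
where $\Phi_N(0)=0$ and
\[
\Phi_2(u)=u^{2/3},\qquad \Phi_3(u)=u\sqrt{\log(e+1/u)},\qquad
\Phi_N(u)=u\quad(N\geq4).
\]
No symmetry or regular variation of $\nu$ is assumed.

The question goes back to Adler and Feigin \cite{AF} and to Bass and Pyke
\cite{BP}, who gave sufficient conditions in terms of entropy. For lower layers,
such conditions cover the stable processes of index $\alpha<N/(N-1)$. Dudley
\cite{Du79} had shown that Brownian motion is unbounded on the lower layers of the
square. The later decomposition of Hannebicque and Herbin \cite{HH} concerns
collections in which each set is generated by one point, which excludes lower
layers. Bednorz and Martynek \cite{BM} proved Talagrand's conjecture on suprema of
general infinitely divisible processes. Their characterization is in terms of the
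existence of a decomposition of the index set, which remains to be found in each
particular case.

The closest explicit results concern jumps of a single size. The discrepancy of $n$
uniform points with respect to lower layers has order $n^{1/2}(\log n)^{3/4}$ if
$N=2$ (Shor \cite{Sh}, Leighton and Shor \cite{LS}, Rhee and Talagrand \cite{RT}),
and order $n^{1-1/N}$ if $N\geq3$ (Dudley \cite{Du82}, Han \cite{Han}). Adding
these estimates over the sizes of the jumps does not give \eqref{eq:test}; see
Example \ref{ex}. The reason is that the boundary of a lower layer has bounded
Dirichlet energy, which all the sizes must share. The energy needed to reach one jump is
a capacity in dimension $N-1$, and this accounts for the three forms of $\Phi_N$.
To our knowledge, no exact test was available for any $N\geq2$.

Two ideas are borrowed from the theory of planar matchings: replacing a Lipschitz
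constraint by a quadratic one in the upper bound (Coffman and Shor \cite{CS},
Talagrand \cite[Chapter 4]{Ta}), and building a boundary whose slope is a stopped
martingale in the lower bound (\cite{Sh}, \cite[Chapter 4]{Ta}).

Section 2 recalls the framework and examines the $\mathcal C(u)$-ILOL property.
Section 3 contains the decomposition for a general indexing collection. In Section 4,
lower layers are described as subgraphs, and a scale is attached to each size of
jump. The test is proved to be sufficient in Section 5 and necessary in Section 6.

\section{Framework and point mass jumps}

We work in the setting of \cite[Sections 2 and 7]{HM}, of which the following
features are used. The indexing collection $\A$ consists of compact subsets of a
locally compact metric space $\T$, which carries a non-zero Radon measure $m$
without atoms. It is closed under intersections, and its smallest non-empty element
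$\emptyset'$ has measure $0$. The suffix $(u)$ denotes finite unions, and
$\mathcal C=\{U\setminus V:U\in\A,V\in\A(u)\}$. There is an increasing sequence of
finite subclasses $\A_n$, closed under intersections, and an increasing sequence of
sets $B_n\in\A_n(u)$ whose interiors cover $\T$. There are also maps
$g_n:\A\to\A_n(u)\cup\{\T\}$ such that $g_n(U)\downarrow U$ and $g_n(U)\cap V\in\A$
for all $U,V\in\A$.

The left-neighbourhoods of $\A_n$, that is, the atoms of the ring which it generates,
will be called \emph{cells} of order $n$. As in \cite{HM}, cells are assumed to
separate points. Thus the cell $C_n(t)$ of order $n$ containing $t$, which is defined
for large $n$, decreases to $\{t\}$.

We write $\Delta X$ for the additive extension to $\mathcal C(u)$ of a process $X$.
By \cite[Definition 3.1 and Theorem 4.3]{HM}, a set-indexed L\'evy process
$X=\{X_U;\,U\in\A\}$ has independent increments on disjoint sets, and
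\[
E\big[e^{iz\Delta X_C}\big]=\exp\Big(m(C)\Big\{-\frac{\sigma^2z^2}{2}+i\gamma z
+\int\big(e^{izx}-1-izx\mathbf 1_{|x|\leq1}\big)\nu(dx)\Big\}\Big)
\]
for all $C\in\mathcal C(u)$, where $(\sigma,\gamma,\nu)$ is its generating triplet.

\begin{definition}[\cite{HM}]
The \emph{point mass jump} of $x:\A\to\R$ at $t$ is
$J_t(x)=\lim_n\Delta x_{C_n(t)}$, when this limit exists.
\end{definition}

As long as only cells are involved, the process is a real-parameter one.

\begin{lemma}\label{lem:line}
Let $B$ be a union of cells of order $n_0$, and let $\mathcal P_n$, $n\geq n_0$, be
its partition into cells of order $n$. Then $\max_{C\in\mathcal P_n}m(C)\to0$.
Moreover, $\{\Delta X_C;\,C\in\mathcal P_n,n\geq n_0\}$ is distributed as the family
of increments of a real-parameter L\'evy process with the same triplet, over nested
partitions of $(0,m(B)]$ into intervals of lengths $m(C)$.
\end{lemma}

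\begin{proof}
If every $\mathcal P_n$ contained a cell of measure at least $c>0$, K\"onig's lemma
would give a decreasing sequence of such cells. Its intersection would have measure
at least $c$ and at most one point, which is impossible.

Split $(0,m(B)]$ into intervals of lengths $m(C)$, $C\in\mathcal P_{n_0}$. Split each
of them according to the cells of the next order, and so on. For each $n$, the two
families have the same law at order $n$, hence up to order $n$ by additivity.
\end{proof}

Let $A_t$ be the smallest element of $\A$ containing $t$. The $\mathcal C(u)$-ILOL
property \cite[Definition 7.4]{HM} requires in particular that, for every $t$,
$\Delta x_W$ have a finite limit as $m(W\setminus A_t)\to0$, where $W$ runs over the
elements of $\mathcal C(u)$ containing $A_t$.

\begin{proposition}\label{prop:ILOL}
If almost every path of a set-indexed L\'evy process has the $\mathcal C(u)$-ILOL
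property, then $\sigma=0$ and $\int_{|x|\leq1}|x|\,\nu(dx)<\infty$.
\end{proposition}

\begin{proof}
Take $t\in\emptyset'$, so that $A_t=\emptyset'$. Almost surely,
$\Delta X_{D\cup\emptyset'}=\Delta X_D$ for all finite unions $D$ of cells. Hence
$\Delta X_D$ is bounded over those $D$ whose measure is below some random positive
threshold. By Lemma \ref{lem:line}, there are cells of arbitrarily small positive
measure. For one of them, say $B$, the variables $\Delta X_D$, $D\subseteq B$, are
therefore bounded with positive probability. Separating positive and negative
increments gives $\sup_n\sum_{C\in\mathcal P_n}|\Delta X_C|<\infty$ on this event.

By Lemma \ref{lem:line} and right-continuity, the real-parameter process with the
same triplet has finite variation on $[0,m(B)]$ with positive probability. This
requires the two stated conditions \cite[Theorem 21.9]{Sato}.
\end{proof}

In particular, the paths of set-indexed Brownian motion do not have this property,
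contrary to the comment which follows Definition 7.4 in \cite{HM}.

\section{L\'evy-It\^o decomposition and regulated sample paths}

In this section, we first establish the decomposition with no assumption on the
paths, and then characterize its uniformity. Given a Poisson random measure $\Pi$ on
$\T\times\R$ with intensity $m\otimes\nu$, we set
\[
Z^{\eta',\eta}(A)=\int_{A\times\{\eta'<|x|\leq\eta\}}x\,(\Pi-m\otimes\nu)(dt,dx),
\qquad 0\leq\eta'<\eta\leq1 .
\]
For $\eta'>0$, this is a signed measure on every compact set. For $\eta'=0$ and a
fixed relatively compact Borel set $A$, it is defined as an almost sure and $L^2$
limit.

For each fixed set, the decomposition of an independently scattered random measure
is known (Pedersen \cite{Pe}). The point of the next statement is that $\Pi$ consists
of the point mass jumps of the path.

\begin{theorem}[L\'evy-It\^o Decomposition]\label{th:LI}
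Let $X$ be any set-indexed L\'evy process, with triplet $(\sigma,\gamma,\nu)$.
\begin{enumerate}[(i)]
\item Almost surely, $J_t(X)$ exists for all $t\in\T$. The pairs $(t,J_t(X))$ with
$J_t(X)\neq0$ form a Poisson random measure $\Pi$ with intensity $m\otimes\nu$.
\item For each $U\in\A$, almost surely,
\begin{equation}\label{eq:LI}
X_U=X^{(0)}_U+\int_{U\times\{|x|>1\}}x\,\Pi(dt,dx)+\lim_{\eta\downarrow0}Z^{\eta,1}(U),
\end{equation}
where $X^{(0)}$ has triplet $(\sigma,\gamma,0)$ and is independent of $\Pi$.
\end{enumerate}
\end{theorem}

\begin{proof}
Start from a Poisson random measure $\Pi$ with intensity $m\otimes\nu$ and an
independent Gaussian white noise $W$ with control measure $m$. Define
$\widetilde X(A)$, for relatively compact Borel sets $A$, by the right-hand side of
\eqref{eq:LI} with $X^{(0)}=\gamma m+\sigma W$. Since $m$ has no atoms, the points of
$\Pi$ have distinct locations. Put $j_t=x$ if $(t,x)$ is one of them, and $j_t=0$ at
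all other $t$.

Fix $B=B_{n_0}$. On the cells contained in $B$, $\widetilde X$ is the sum of
$\sigma W$, of $Z^{0,\eta}$, and of a finite signed measure whose mass at $t$ is
$j_t\mathbf 1_{|j_t|>\eta}$. Lemma \ref{lem:line} and the uniform continuity of
Brownian paths give $\max_{C\in\mathcal P_n}|W(C)|\to0$ almost surely. Therefore
\[
\sup_{t\in B}\limsup_n\big|\widetilde X(C_n(t))-j_t\big|
\leq\eta+\sup_{n\geq n_0}\max_{C\in\mathcal P_n}|Z^{0,\eta}(C)|.
\]
By Lemma \ref{lem:line} and Doob's inequality, the last term has second moment at
most $16\,m(B)\int_{|x|\leq\eta}x^2\nu(dx)$. Letting $\eta\to0$, we see that almost
surely $\widetilde X(C_n(t))\to j_t$ for all $t$.

The restrictions of $\widetilde X$ and $\Delta X$ to the countable family of cells
have the same law. By the transfer theorem \cite[Theorem 6.10]{Ka}, we can realize
$(W,\Pi)$ on an extension of the probability space of $X$ so that they coincide
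almost surely. This proves (i). For $U\in\A$, choose $B=B_{n_0}\supseteq U$. The sets
$g_n(U)\cap B$ are finite unions of cells and decrease to $U$. The common value of
$\Delta X$ and $\widetilde X$ on them converges in probability to both $X_U$ and
$\widetilde X(U)$, which proves (ii).
\end{proof}

We now fix $U_{\max}\in\A$, and give $\A_{\max}=\{U\in\A:U\subseteq U_{\max}\}$ the
pseudo-metric $m(U\triangle V)$. Every element of $\A_{\max}$ is a decreasing limit
of elements of the countable class $\A_*=\{g_n(U)\cap U_{\max}:U\in\A,\,n\geq1\}$.
We write $\|x\|=\sup_{U\in\A_*}|x_U|$. For a finite signed measure, this is also the
supremum over $\A_{\max}$.

\begin{lemma}\label{lem:Ott}
If $\|Z^{\eta',\eta}\|\to0$ in probability as $0<\eta'<\eta\to0$, then almost surely
the limit in \eqref{eq:LI} is uniform on $\A_{\max}$.
\end{lemma}

\begin{proof}
Let $\pi_\eta=\sup_{0<\eta''<\eta'\leq\eta}P(\|Z^{\eta'',\eta'}\|>\epsilon)$, which
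tends to $0$. The map $\eta'\mapsto Z^{\eta',\eta}$ has independent increments and is
right-continuous in total variation. Ottaviani's inequality gives
$P(\sup_{0<\eta'<\eta}\|Z^{\eta',\eta}\|>2\epsilon)\leq\pi_\eta/(1-\pi_\eta)$.
Hence $Z^{\eta,1}$ is almost surely uniformly Cauchy as $\eta\downarrow0$.
\end{proof}

\begin{definition}
A function $x:\A\to\R$ is \emph{regulated} in $U_{\max}$ if it is bounded on
$\A_{\max}$, if $J_t(x)$ exists for all $t\in U_{\max}$, and if for every $\epsilon>0$
there is $\delta>0$ such that, for all $U,V\in\A_{\max}$,
\begin{equation}\label{eq:reg}
\Big[m(U\triangle V)\leq\delta\ \text{ and }\sup_{t\in U\triangle V}|J_t(x)|\leq\delta\Big]
\ \Rightarrow\ |x_U-x_V|\leq\epsilon.
\end{equation}
\end{definition}

C\`adl\`ag functions on an interval are regulated. The next result is thus a
set-indexed relative of the It\^o-Nisio theorem in $D[0,1]$ of Basse-O'Connor and
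Rosi\'nski \cite{BR}.

\begin{theorem}\label{th:reg}
For a set-indexed L\'evy process $X$, the following are equivalent:
\begin{enumerate}[(i)]
\item $X$ has a version whose paths are almost surely regulated in $U_{\max}$;
\item the limit in \eqref{eq:LI} is almost surely uniform on $\A_{\max}$, and
$X^{(0)}$ has a version which is bounded and uniformly continuous on $\A_{\max}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (ii), and define a version on $\A_{\max}$ by \eqref{eq:LI}. Up to a uniformly
small error, the limit can be replaced by $Z^{\eta,1}$. If $U\triangle V$ contains no
jump of modulus larger than $\eta$, the two jump terms then change from $U$ to $V$ by
a fixed multiple of $m(U)-m(V)$. This gives (i).

Assume (i), and fix $\epsilon>0$. For $\delta\leq1$, let $\pi(\delta)$ be the
probability that \eqref{eq:reg} fails for some $U,V\in\A_*$. It tends to $0$ with
$\delta$. Let $X'$ be either $X^{(0)}$ or $Z^{\eta',\eta}$ with
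$0<\eta'<\eta\leq\delta$, and put $X''=X-X'$. Apart from the jumps of modulus larger
than $1$, $X''_U-X''_V$ has mean and variance $O(m(U\triangle V))$, uniformly in the
choice of $X'$. So there is $\delta'\leq\delta$, independent of this choice, such
that the event
\[
\big\{|X''_U-X''_V|\leq\epsilon\big\}\cap
\big\{\Pi\big((U\triangle V)\times\{|x|>\delta\}\big)=0\big\}
\]
has probability at least $1/2$ whenever $m(U\triangle V)\leq\delta'$. This event is
independent of $X'$. Enumerate the pairs of $\A_*$ at distance at most $\delta'$, and
condition on the first one for which $|X'_U-X'_V|>2\epsilon$. We obtain
\begin{equation}\label{eq:dec1}
P\big(\exists\,U,V\in\A_*:\ m(U\triangle V)\leq\delta',\ |X'_U-X'_V|>2\epsilon\big)
\leq2\pi(\delta).
\end{equation}
The same argument with single sets shows that for large $M$, uniformly in $X'$ (now
with any $\eta\leq1$),
\begin{equation}\label{eq:dec2}
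P(\|X'\|>2M)\leq2P(\|X\|>M).
\end{equation}
Thus $X^{(0)}$ is almost surely bounded and uniformly continuous on the dense class
$\A_*$, and its continuous extension is the required version.

If $\A_*$ is totally bounded, apply \eqref{eq:dec1} together with a finite
$\delta'$-net, on which $Z^{\eta',\eta}\to0$ in $L^2$. This gives
$\limsup P(\|Z^{\eta',\eta}\|>3\epsilon)\leq2\pi(\delta)$ for every $\delta$, and
Lemma \ref{lem:Ott} applies.

Otherwise, $\A_*$ contains a sequence $(U_n)$ whose mutual distances are bounded below, and
whose indicators converge weakly in $L^2(m)$ to some $\psi$ with $0\leq\psi\leq1$. If
$\psi$ were an indicator, the convergence would be strong. So $G=\{0<\psi<1\}$ has
positive measure. For $I\subseteq\{1,\dots,k\}$,
\[
\prod_{i\in I}\mathbf 1_{U_n}(t_i)\prod_{i\notin I}\big(1-\mathbf 1_{U_n}(t_i)\big)
\longrightarrow\prod_{i\in I}\psi(t_i)\prod_{i\notin I}\big(1-\psi(t_i)\big)
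\]
weakly in $L^2(U_{\max}^k)$. Hence, at almost every point where the limit is positive,
the left-hand side equals $1$ for infinitely many $n$. We apply this to the locations
of the atoms of $Z^{\eta,1}$ in $U_{\max}$. Infinitely many $U_n$ contain exactly the
atoms in $\{\psi=1\}$ and the positive atoms in $G$, and the same holds with negative
in place of positive. As $m(U_n)$ converges, subtraction yields
\[
\int_{G\times\{\eta<|x|\leq1\}}|x|\,\Pi(dt,dx)\leq2\|Z^{\eta,1}\|\quad\text{a.s.}
\]
By \eqref{eq:dec2}, the left-hand side has a finite limit as $\eta\to0$. So
$\int_{|x|\leq1}|x|\,\nu(dx)<\infty$, and $Z^{\eta,1}$ converges in total variation.
\end{proof}

Under the $\mathcal C(u)$-ILOL property, Proposition \ref{prop:ILOL} shows that
$X^{(0)}=\gamma m$ and that $Z^{\eta,1}$ converges in total variation. So
\cite[Theorem 7.9]{HM} is a particular case of these results.

\section{Lower layers and scales}

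From now on, $N\geq2$, $m$ is Lebesgue measure, and $U_{\max}=[0,1]^N$. The class
$\A$ consists of the \emph{lower layers}, the compact sets $U\subseteq\R_+^N$ such
that $[0,t]\subseteq U$ whenever $t\in U$. We put
\[
d=N-1,\qquad p=N/d,\qquad \Phi=\Phi_N,\qquad r_k=2^{-dk}\quad(k\geq0).
\]
The constants implied by $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $N$.

The function $H$ is non-increasing and $r^2H(r)$ is non-decreasing. The function
$\Phi$ satisfies
\begin{equation}\label{eq:Phi}
\lambda^{1/2}\Phi(u)\leq\Phi(\lambda u)\leq\lambda\Phi(u)\qquad(\lambda\geq1).
\end{equation}
In particular it is subadditive, and $\Phi(u)\lesssim\Phi(u')$ implies
$u\lesssim u'$. It also follows that $I_N\asymp\sum_k\Phi(r_k^pH(r_k))$.

We use the volume-preserving coordinates $(y,z)\in\R^d\times\R$ given by
\[
y_i=t_i-t_N\quad(i\leq d),\qquad z=\frac1N\sum_{i=1}^Nt_i-\frac12,
\]
and we write $U(f)=\{t\in[0,1]^N:z\leq f(y)\}$.

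\begin{lemma}\label{lem:graph}
Every non-empty lower layer of $[0,1]^N$ equals $U(f)$ for some $f$ in the class
$\mathcal F$ of $2$-Lipschitz functions on $\R^d$ which are bounded by $3$ on
$[-1,1]^d$. Conversely, $U(f)$ is a lower layer if $f$ is smooth and
$|\nabla f|\leq N^{-2}$. Finally, the box $\{y\in[0,1/8]^d,\ |z|\leq1/4\}$ is
contained in $[0,1]^N$.
\end{lemma}

\begin{proof}
We have $z=t_N+\frac1N\sum y_i-\frac12$, which gives the last assertion. For the first
one, take
\[
f(y)=\max_{s\in U}\min(s_1-y_1,\dots,s_d-y_d,s_N)+\frac1N\sum_{i\leq d}y_i-\frac12 .
\]
If $|\nabla f|\leq N^{-2}$, then $z-f(y)$ is increasing in each $t_i$, which gives the
second.
\end{proof}

For $0<s\leq1$, define
\[
\kappa(s)=s^2\ \ (d=1),\qquad \kappa(s)=\frac{s^2}{\log(e/s)}\ \ (d=2),\qquad
\kappa(s)=s^d\ \ (d\geq3).
\]
This is an increasing bijection of $(0,1]$, and $\kappa(s)/s^2$ is non-decreasing. It
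plays the role of the energy of a Lipschitz bump of height $s$ in the unit cube.

\begin{definition}
Let $F$ be a set of non-negative integers. A sequence $(a_k)_{k\in F}$ is
\emph{tempered} if $2^{-k/4}\leq a_k\leq1$ and $a_k\leq2^{|k-l|/4}a_l$ for all
$k,l\in F$. Its \emph{widths} $w_k$ are the powers of $2$ such that
$w_k\leq(r_k/a_k)^{1/d}<2w_k$. We also set
\[
s_k=\kappa^{-1}(a_k),\qquad h_k=s_kw_k,\qquad v_k=w_k^dh_k,\qquad q_k=r_k/h_k.
\]
\end{definition}

The number $a_k$ is the energy allotted to jumps of size about $r_k$. These jumps will
be examined in boxes of width $w_k$, height $h_k$ and volume $v_k$.

\begin{lemma}\label{lem:scales}
For a tempered sequence, $(w_k)$ is non-increasing, $h_k\leq w_k\leq2^{-3k/4}$, and
\begin{equation}\label{eq:scales}
r_kw_k^{-d}\asymp a_k\asymp\Phi(r_k^p/v_k).
\end{equation}
For $k<l$, the ratios $w_l/w_k$ and $h_l/h_k$ lie between $\frac12\,4^{-(l-k)}$ and
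$2\cdot2^{-(l-k)/2}$. If $d\geq2$, then also $q_l/q_k\leq2\cdot2^{-(l-k)/2}$.
\end{lemma}

\begin{proof}
Let $n=l-k$. From $k$ to $l$, the number $(r_k/a_k)^{1/d}$ is multiplied by a factor in
$[2^{-5n/4},2^{-3n/4}]$, and $s_k$ by a factor in $[2^{-n/8},2^{n/8}]$. Together with
the definitions, this gives everything except the second part of \eqref{eq:scales}.
For that part, $r_k^p/v_k\asymp\kappa(s_k)^p/s_k$. The function $\kappa(s)^p/s$ equals
$s^3$, $s^2\log^{-3/2}(e/s)$ or $s^d$ in the three cases, and in each case its image
under $\Phi$ has order $\kappa(s)$.
\end{proof}

We denote by $\D_k$ the partition of $[-1,1)^d$ into dyadic cubes of side $w_k$. A jump
$x$ is of \emph{class $k$} if $r_{k+1}<|x|\leq r_k$, and
$\lambda_k=\nu(r_{k+1}<|x|\leq r_k)$ is the intensity of these jumps.

\section{Uniform convergence on lower layers}

In this section, we prove that \eqref{eq:test} is sufficient. The first step is to
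approximate a function $f\in\mathcal F$ at all scales at once. For a dyadic cube
$Q\subseteq[-1,1)^d$ of side $\ell_Q\leq1$, let $P_Qf$ be the projection of $f$ in
$L^2(Q)$ onto affine functions, and put
\[
\rho_Q=\ell_Q^{-d/2}\|f-P_Qf\|_{L^2(Q)},\qquad \omega_Q=\sup_Q|f-P_Qf|.
\]
The next inequality is a case of a theorem of Dorronsoro \cite{Do}. We include the
usual short proof.

\begin{lemma}\label{lem:Dor}
For all $f\in\mathcal F$, $\sum_Q\ell_Q^{d-2}\rho_Q^2\lesssim1$.
\end{lemma}

\begin{proof}
After multiplication by a cut-off, we may assume that $f\in H^1(\R^d)$ and
$\|\nabla f\|_2\lesssim1$. Given a side $\ell$, write $f=f_1+f_2$, where $f_1$ carries
the frequencies $|\xi|\leq1/\ell$. Poincar\'e's inequality, applied twice on each cube,
gives
\[
\sum_{\ell_Q=\ell}\ell^{d-2}\rho_Q^2\lesssim\ell^2\|\nabla^2f_1\|_2^2+\ell^{-2}\|f_2\|_2^2
\lesssim\int\min(\ell^2|\xi|^4,\ell^{-2})\,|\hat f(\xi)|^2d\xi .
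\]
The sum of the minimum over dyadic $\ell$ is $\lesssim|\xi|^2$.
\end{proof}

\begin{proposition}\label{prop:budget}
Let $(a_k)_{k\geq k_0}$ be a summable tempered sequence, and put
$M_k(f)=\sum_{Q\in\D_k}(1+\omega_Q/h_k)$ and $E_n=\sum_{k\geq n}a_k$. Then, for
$n\geq k_0$,
\[
T_n:=\sup_{f\in\mathcal F}\sum_{k\geq n}r_kM_k(f)\lesssim E_n+\sqrt{E_n}.
\]
\end{proposition}

\begin{proof}
Norms on affine functions are equivalent. Hence $\omega_R\lesssim\ell_R$ for every
cube $R$, and $\sup_{R'}|P_{R'}f-P_Rf|\lesssim\rho_R$ if $R'$ is a child of $R$. For
$Q\in\D_k$, choose $y_{k,Q}\in Q$ at which $|f-P_Qf|\geq\omega_Q/2$. Telescoping along
the dyadic cubes which contain this point gives
\[
\omega_Q\lesssim h_k+\sum_{R\ni y_{k,Q},\ h_k\leq\ell_R\leq w_k}\rho_R .
\]
Let $J(R)$ be the set of $k\geq n$ for which $R$ occurs in one of these sums. For each
$k$ it occurs in at most one. By \eqref{eq:scales}, the Cauchy-Schwarz inequality and
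Lemma \ref{lem:Dor},
\[
\sum_{k\geq n}r_kM_k(f)\lesssim E_n+\sum_R\rho_R\sum_{k\in J(R)}q_k
\lesssim E_n+\sqrt\Sigma,
\]
where $\Sigma=\sum_R\ell_R^{2-d}\big(\sum_{k\in J(R)}q_k\big)^2$.

If $d\geq2$, the geometric decay of $(q_k)$ gives
$(\sum_{J(R)}q_k)^2\lesssim\sum_{J(R)}q_k^2$. If $d=1$, that of $(w_k)$ gives
$\sum_{J(R)}(\ell_R/w_k)^{1/2}\lesssim1$, and therefore
$(\sum_{J(R)}q_k)^2\lesssim\sum_{J(R)}q_k^2(w_k/\ell_R)^{1/2}$. For a given $k$ and a
given side, at most $(2/w_k)^d$ cubes $R$ satisfy $k\in J(R)$. Thus
$\Sigma\lesssim\sum_{k\geq n}w_k^{-d}q_k^2G_k$, where, with $\ell$ running over the
powers of $2$ in $[h_k,w_k]$,
\[
G_k=\sum_\ell(\ell w_k)^{1/2}\quad(d=1),\qquad G_k=\sum_\ell\ell^{2-d}\quad(d\geq2).
\]
Up to a constant, $G_k$ is at most $w_k$, $\log(e/s_k)$ or $h_k^{2-d}$, according as
$d=1$, $d=2$ or $d\geq3$. In all cases
$G_k\lesssim w_k^{2-d}s_k^2/\kappa(s_k)\asymp h_k^2/r_k$. We conclude that
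$\Sigma\lesssim\sum_{k\geq n}r_kw_k^{-d}\asymp E_n$.
\end{proof}

\begin{theorem}\label{th:upper}
If $I_N<\infty$, then $\sigma=0$ and the limit in \eqref{eq:LI} is almost surely
uniform on the lower layers of $[0,1]^N$.
\end{theorem}

\begin{proof}
Since $r^pH(r)\geq\sigma^2$ for $r\leq1$, we have $\sigma=0$. The sequence
\[
a_k=2^{-k/4}+\sum_{l\geq0}2^{-|k-l|/4}\,\Phi(r_l^pH(r_l))
\]
is summable, and it is tempered from some index $k_0$ on. As
$\Phi(r_k^pH(r_k))\leq a_k$, relation \eqref{eq:scales} gives
\begin{equation}\label{eq:onejump}
v_kH(r_k)\lesssim1,\qquad v_k\lambda_k\leq v_kH(r_{k+1})\lesssim1 .
\end{equation}

Fix $n>2k_0$ and $0<\eta'<\eta\leq r_n$. Write $Z=Z^{\eta',\eta}$ as a finite sum
$\sum_{k\geq n}Z_k$, where $Z_k$ is the compensated sum of its jumps of class $k$, and
put $Z_{\geq k}=\sum_{l\geq k}Z_l$. We abbreviate $Z(U(\phi))$ to $Z[\phi]$, and we
discard the null set where some $y_i$ equals $1$. We will use twice that
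\begin{equation}\label{eq:union}
E\sup_i\zeta_i^+\leq\sum_iEe^{\zeta_i}
\end{equation}
for any countable family of random variables.

\smallskip\noindent\emph{Step 1: chains.}
Let $\mathcal G_k$ be the set of functions whose restriction to each $Q\in\D_k$, of
centre $c$, has the form $h_k\big(n_0+\sum_{i\leq d}n_i(y_i-c_i)/w_k\big)$ with
$(n_0,\dots,n_d)\in\Z^{d+1}$. A \emph{chain} up to $k$ is a sequence
$\phi_l\in\mathcal G_l$, $k_0\leq l\leq k$. With $\phi_{k_0-1}=0$, put
\[
D_l=\sum_{Q\in\D_l}\Big(1+h_l^{-1}\sup_Q|\phi_l-\phi_{l-1}|\Big),\qquad
L_k=\sum_{l=k_0}^kD_l .
\]
The function $\phi_{l-1}$ is affine on each $Q\in\D_l$. Moreover,
$h_l^{-1}\sup_Q|\phi_l-\phi_{l-1}|$ is at least half the $\ell^1$-distance from
$(n_0,\dots,n_d)$ to the corresponding coefficients of $\phi_{l-1}$. Summing cube by
cube, we find $K_0=K_0(N)$ such that $\sum_{\phi_l}e^{-K_0D_l}\leq1$ for every
$\phi_{l-1}$. Hence
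\begin{equation}\label{eq:kraft}
\sum_{\text{chains up to }k}e^{-K_0L_k}\leq1 .
\end{equation}

To $f\in\mathcal F$ we attach the chain obtained by rounding the coefficients of the
$P_Qf$. Then $|f-\phi_k|\leq\omega_Q+Nh_k$ on $Q\in\D_k$. In particular, for fixed $k$,
$\phi_k$ takes finitely many values as $f$ varies, and $D_{k_0}$ is bounded by a
number $D$ independent of $f$. By Lemma \ref{lem:scales},
$D_l\lesssim M_l(f)+M_{l-1}(f)$ for $l>k_0$. So
\begin{equation}\label{eq:L}
L_k\lesssim D+\sum_{l=k_0}^kM_l(f).
\end{equation}
Finally, we have the identity
\begin{equation}\label{eq:tele}
Z[f]-Z[\phi_n]=\sum_{k>n}\big(Z_{\geq k}[\phi_k]-Z_{\geq k}[\phi_{k-1}]\big)
+\sum_{k\geq n}\big(Z_k[f]-Z_k[\phi_k]\big).
\end{equation}

\smallskip\noindent\emph{Step 2: the first sum.}
For any chain, the region between the graphs of $\phi_k$ and $\phi_{k-1}$ has volume at
most $v_kD_k$. The jumps of $Z_{\geq k}$ have modulus at most $r_k$, and
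$e^u-1-u\leq u^2$ for $|u|\leq1$. The exponential formula for Poisson integrals
therefore gives
\[
E\exp\Big(\pm r_k^{-1}\big(Z_{\geq k}[\phi_k]-Z_{\geq k}[\phi_{k-1}]\big)\Big)
\leq\exp\big(H(r_k)v_kD_k\big).
\]
By \eqref{eq:onejump}, \eqref{eq:union} and \eqref{eq:kraft}, there is a variable
$\zeta_k\geq0$ with $E\zeta_k\leq2$ such that, simultaneously for all chains,
\begin{equation}\label{eq:link}
\big|Z_{\geq k}[\phi_k]-Z_{\geq k}[\phi_{k-1}]\big|\lesssim r_k(\zeta_k+L_k).
\end{equation}

\smallskip\noindent\emph{Step 3: the second sum.}
Consider a chain and a family $u=(u_Q)_{Q\in\D_k}$ of positive integers, with sum
$|u|$. The set
\[
S=\bigcup_{Q\in\D_k}\{t\in[0,1]^N:\ y\in Q,\ |z-\phi_k(y)|\leq u_Qh_k\}
\]
has volume at most $2v_k|u|$. The number $\Pi_k(S)$ of jumps of class $k$ in $S$ is a
Poisson variable. By \eqref{eq:onejump}, $Ee^{\Pi_k(S)}\leq e^{K_1|u|}$ with
$K_1=K_1(N)$. Also $\sum_ue^{-|u|}\leq1$. Apply \eqref{eq:union} to the variables
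$\Pi_k(S)-(K_1+1)|u|-K_0L_k$. We get $\zeta'_k\geq0$ with $E\zeta_k'\leq1$ such that
$\Pi_k(S)\lesssim\zeta_k'+|u|+L_k$ for all chains and all $u$.

For the chain of $f$ and $u_Q=\lceil\omega_Q/h_k\rceil+N$, the set $S$ contains
$U(f)\triangle U(\phi_k)$, and $|u|\lesssim M_k(f)$. Thus
\begin{equation}\label{eq:rem}
\big|Z_k[f]-Z_k[\phi_k]\big|\leq r_k\big(\Pi_k(S)+\lambda_km(S)\big)
\lesssim r_k\big(\zeta_k'+M_k(f)+L_k\big).
\end{equation}

\smallskip\noindent\emph{Step 4: conclusion.}
Separating $l<n/2$ from $l\geq n/2$, we have
\[
\sum_{k\geq n}r_k\sum_{l=k_0}^kM_l(f)\leq2\sum_{l\geq k_0}r_{\max(l,n)}M_l(f)
\leq2\big(2^{-n/2}T_{k_0}+T_{\lceil n/2\rceil}\big).
\]
Combining this with \eqref{eq:L}--\eqref{eq:rem} and Lemma \ref{lem:graph}, we obtain
\[
E\|Z\|\lesssim E\max_{\phi_n}|Z[\phi_n]|+(1+D)r_n+2^{-n/2}T_{k_0}+T_{\lceil n/2\rceil}.
\]
The maximum is over a finite set which does not depend on $\eta'$ or $\eta$, so the
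first term tends to $0$ with $\eta$. By Proposition \ref{prop:budget}, the other terms
tend to $0$ as $n\to\infty$. Lemma \ref{lem:Ott} completes the proof.
\end{proof}

\section{Unbounded sample paths and the integral test}

In this section, we assume that $I_N=\infty$ and construct a lower layer on which the
process is large. Two lemmas provide the scales and the bumps from which its boundary
is made.

\begin{lemma}\label{lem:select}
Let $u_k\geq0$ satisfy $\sum u_k=\infty$, let $0<\epsilon\leq1$, and let $\Lambda$ be a
positive integer. There is a finite set $F\subseteq\{4,5,\dots\}$, whose elements are at
least $\Lambda$ apart, and a tempered sequence $(a_k)_{k\in F}$ such that $a_k\leq u_k$
and $\epsilon/2\leq\sum_Fa_k\leq\epsilon$.
\end{lemma}

\begin{proof}
Choose $k'\geq4$ with $\sum_{k\geq k'}2^{-k/4}\leq\epsilon/2$, and consider the indices
in an interval $[k',k'']$. Call $l$ a peak if $u_j\leq2^{|j-l|/4}u_l$ for all these
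indices $j$. For each $k$, any $l$ maximizing $2^{-|k-l|/4}u_l$ is a peak, by the
triangle inequality, and $u_k\leq2^{-|k-l|/4}u_l$. Hence the peaks carry a fixed
proportion of $\sum_{k'}^{k''}u_k$.

For large $k''$, the peaks in some residue class modulo $\Lambda$ thus have sum at least
$\epsilon$. Multiply the corresponding $u_k$ by a common factor, at most $1$, so that
their sum is $\epsilon$. Call the results $a_k$, and discard those with $a_k<2^{-k/4}$.
\end{proof}

\begin{lemma}\label{lem:bump}
For $0<s\leq1$, there is a smooth $\chi_s:\R^d\to[0,1]$, supported in $\{|y|<1/4\}$,
such that
\[
s|\nabla\chi_s|\lesssim1,\qquad s|\nabla^2\chi_s(y)|\lesssim\frac1{|y|},\qquad
s^2\int|\nabla\chi_s|^2\lesssim\kappa(s).
\]
It equals $1$ on $\{|y|\leq1/8\}$ if $d=1$, and on $\{|y|\leq s/8\}$ if $d\geq2$.
\end{lemma}

\begin{proof}
Fix a smooth $\chi:\R^d\to[0,1]$, supported in $\{|y|<1/4\}$ and equal to $1$ on
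$\{|y|\leq1/8\}$. Take $\chi_s=\chi$ if $d=1$, and $\chi_s(y)=\chi(y/s)$ if $d\geq3$. If
$d=2$, take $\chi_s(y)=n^{-1}\sum_{i=0}^{n-1}\chi(2^iy)$ with
$n=1+\lfloor\log_2(1/s)\rfloor$. The gradients of these $n$ terms have disjoint supports
and equal $L^2$ norms, and $2^is\leq1$. The estimates follow.
\end{proof}

By the proof of Theorem \ref{th:LI}, a L\'evy process extends to an independently
scattered random measure on the Borel subsets of $[0,1]^N$. We use this extension below.

\begin{proposition}\label{prop:lower}
There is $c_N>0$ with the following property. Let $Y$ be a symmetric set-indexed L\'evy
process, with jumps of modulus at most $1$ and with $I_N=\infty$. If $N\geq3$, assume
that it has no Gaussian part. Then there is a random lower layer $U$ of $[0,1]^N$, taking
finitely many values, such that $E[Y(U)]\geq c_N$.
\end{proposition}

\begin{proof}
In this proof, $\sigma$, $\nu$, $H$ and $\lambda_k$ refer to $Y$.

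\smallskip\noindent\emph{Step 1: scales.}
Put $u_k=\Phi(r_k^pH(r_k))$ if $d=1$, and $u_k=\Phi(r_k^p\lambda_k)$ if $d\geq2$. In both
cases $\sum u_k=\infty$. Indeed, if $d\geq2$, then
\[
r_k^pH(r_k)\leq\sum_{l\geq0}r_l^p\lambda_l\min\big((r_k/r_l)^p,(r_l/r_k)^{2-p}\big)
\leq\sum_{l\geq0}2^{-|k-l|}r_l^p\lambda_l,
\]
and \eqref{eq:Phi} gives $\Phi(r_k^pH(r_k))\leq\sum_l2^{-|k-l|/2}u_l$.

Apply Lemma \ref{lem:select}, with $\epsilon$ small and $\Lambda$ large. Both will depend
only on $N$. By \eqref{eq:scales}, for $k\in F$,
\begin{equation}\label{eq:enough}
v_kH(r_k)\gtrsim1\quad(d=1),\qquad v_k\lambda_k\gtrsim1\quad(d\geq2).
\end{equation}
By Lemma \ref{lem:scales}, $h_k\leq w_k\leq1/8$, and we may assume that
\begin{equation}\label{eq:sep}
\sum_{l\in F,\ l>k}h_l\leq h_k/4 .
\end{equation}
Put $\theta=N^{-2}/2$, and choose $\tau=\tau(N)\in(0,1]$ such that
$\tau s|\nabla\chi_s|\leq\theta$ for all $s$.

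\smallskip\noindent\emph{Step 2: construction.}
We start from the zero function and run through $k\in F$ in increasing order. Let $f_k^-$
be the function obtained before stage $k$. A cube $Q\in\D_k$ contained in $Q_0=[0,1/8)^d$
is \emph{admissible} if $|\nabla f_k^-|\leq\theta$ on $Q$. For such a cube, let $Q'$ be the
concentric cube of side $w_k/4$, and consider the slab
\[
S_Q=\{y\in Q',\ |z-f_k^-(y)|\leq\tau h_k/4\}.
\]
Its volume is $\tau4^{-d}v_k/2$. Certain admissible cubes are \emph{used}, and receive a
sign $\xi_Q$ and a point $y_Q\in Q'$.
\begin{itemize}
\item If $d=1$, all admissible cubes are used. The point $y_Q$ is the centre of $Q$, and
$\xi_Q$ is the sign of $Y(S_Q)$, decided by an independent fair coin if $Y(S_Q)=0$. The
\emph{target} of $Q$ is the slab $S_Q$.
\item If $d\geq2$, $Q$ is used if $S_Q$ contains a jump of class $k$. Its \emph{target} is
the first location $(y,z)$ of such a jump in lexicographic order, and $\xi_Q$ is the sign
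of that jump. The point $y_Q$ is the first point within distance $h_k/8$ of $y$ in a fixed
finite $(h_k/8)$-net of $Q'$.
\end{itemize}
Stage $k$ adds to $f_k^-$ the function
\[
\beta_k(y)=\sum_{Q\text{ used}}\xi_Q\,\tau h_k\,\chi_{s_k}\Big(\frac{y-y_Q}{w_k}\Big).
\]
Each term is supported in its own cube and has gradient at most $\theta$. By induction,
$f=\sum_F\beta_k$ satisfies $|\nabla f|\leq2\theta$. So $U=U(f)$ is a lower layer, and it
takes finitely many values. By \eqref{eq:sep}, all slabs lie in the box of Lemma
\ref{lem:graph}.

Let $(y,z)$ belong to the target of a cube $Q$ used at stage $k$. Then
$\beta_k(y)=\xi_Q\tau h_k$. If $\tilde f$ is the function obtained after stage $k$ or after
any later stage, \eqref{eq:sep} gives
\begin{equation}\label{eq:target}
\xi_Q\big(\tilde f(y)-z\big)\geq\tau h_k/2 .
\end{equation}
Hence the target lies in $U$ if $\xi_Q=1$, and is disjoint from $U$ if $\xi_Q=-1$.

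When $d=1$, \eqref{eq:target} also shows that the slabs are pairwise disjoint, for every
possible sequence of signs. The event that the signs before stage $k$ take prescribed
values depends only on the values of $Y$ on the corresponding slabs and on their coins.
Given this event, the variables $Y(S_Q)$ of stage $k$ therefore keep their unconditional
law. When $d\geq2$, the jumps of class $k$ are independent of $f_k^-$, and their signs are
independent fair signs given their locations and moduli. In both cases,
$E[\nabla\beta_k\mid f_k^-]=0$.

\smallskip\noindent\emph{Step 3: most cubes are admissible.}
By orthogonality and Lemma \ref{lem:bump},
\begin{equation}\label{eq:energy}
E\int|\nabla f_k^-|^2=\sum_{l\in F,\ l<k}E\int|\nabla\beta_l|^2
\lesssim\sum_{l\in F}\kappa(s_l)\leq\epsilon .
\end{equation}
Let $l<k$ be in $F$, and put $\varrho=(w_kw_l)^{1/2}$. Inside a cube $R$ used at stage $l$,
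we have $|\nabla^2\beta_l(y)|\lesssim1/|y-y_R|$. On a cube of $\D_k$ contained in $R$ and at
distance at least $\varrho$ from $y_R$, the oscillation of $\nabla\beta_l$ is thus
$\lesssim w_k/\varrho=(w_k/w_l)^{1/2}$. The remaining cubes fill a proportion
$\lesssim(\varrho/w_l)^d\leq(w_k/w_l)^{1/2}$ of $R$, and on them the oscillation is at most
$2\theta$. Summing over $R$ and $l$, we get
\begin{equation}\label{eq:osc}
\sum_{Q\in\D_k}w_k^d\,\osc_Q\nabla f_k^-\lesssim\sum_{l\in F,\ l<k}(w_k/w_l)^{1/2}
\lesssim2^{-\Lambda/4}.
\end{equation}
If $Q\subseteq Q_0$ is not admissible, then either $\osc_Q\nabla f_k^->\theta/2$, or
$|\nabla f_k^-|\geq\theta/2$ throughout $Q$. By \eqref{eq:energy} and \eqref{eq:osc}, the
expected total volume of such cubes is $\lesssim\epsilon+2^{-\Lambda/4}$. We fix $\epsilon$
and $\Lambda$ so that it is at most half the volume of $Q_0$. The expected number of
admissible cubes at stage $k$ is then $\gtrsim w_k^{-d}$.

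\smallskip\noindent\emph{Step 4: the gain when $d\geq2$.}
The part of $Y$ coming from classes outside $F$ is centred and independent of $U$. The rest
is a finite sum of jumps, with no compensator, by symmetry. Condition on their locations and
moduli. Whether a given jump is a target does not depend on its own sign. If it is not a
target, changing its sign leaves $U$ unchanged, so its mean contribution to $Y(U)$ is zero.
If it is a target, it is counted exactly when it is positive. By \eqref{eq:enough}, an
admissible cube is used with conditional probability $\gtrsim1$. Therefore
\[
E[Y(U)]\geq\frac12\sum_{k\in F}r_{k+1}\,E\,\#\{Q\text{ used at stage }k\}
\gtrsim\sum_{k\in F}r_kw_k^{-d}\gtrsim\epsilon .
\]

\smallskip\noindent\emph{Step 5: the gain when $d=1$.}
By \eqref{eq:target},
\[
Y(U)=\sum_QY(S_Q)^++Y\Big(U\setminus\bigcup_QS_Q\Big),
\]
where $Q$ runs over the used cubes of all stages. Given the whole sequence of signs, the last
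set is deterministic and disjoint from the slabs which determine that sequence. So the last
term is centred.

It remains to bound $E|Y(S)|$ from below for a set $S$ with $m(S)\asymp v_k$. Let
$\Psi(u)=\sigma^2u^2/2+\int(1-\cos ux)\,\nu(dx)$. Since
$1-\frac{\sin x}{x}\geq\frac17(1\wedge x^2)$, the average of $\Psi$ over $[0,1/r_k]$ is at
least $H(r_k)/7$. Choose $u$ in this interval with $\Psi(u)\geq H(r_k)/7$. By
\eqref{eq:enough},
\[
r_k^{-1}E|Y(S)|\geq E\big[1-\cos uY(S)\big]=1-e^{-m(S)\Psi(u)}\gtrsim1 .
\]
Each admissible cube of stage $k$ thus contributes $\gtrsim r_k$ in conditional mean. Again
$E[Y(U)]\gtrsim\sum_Fr_kw_k^{-d}\gtrsim\epsilon$.
\end{proof}

\begin{theorem}[Integral Test]\label{th:main}
Let $N\geq2$, and let $X$ be a L\'evy process indexed by the lower layers of $[0,1]^N$, with
arbitrary triplet $(\sigma,\gamma,\nu)$. The following are equivalent:
\begin{enumerate}[(i)]
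\item $I_N<\infty$;
\item $\sigma=0$, and the limit in \eqref{eq:LI} is almost surely uniform;
\item $X$ has a version with almost surely regulated paths;
\item $P(\sup_{U\in\A_*}|X_U|<\infty)>0$.
\end{enumerate}
In particular, if $I_N=\infty$, every version of $X$ is almost surely unbounded.
\end{theorem}

\begin{proof}
Theorems \ref{th:upper} and \ref{th:reg} give
(i)$\Rightarrow$(ii)$\Rightarrow$(iii), and (iii)$\Rightarrow$(iv) holds because $\A_*$ is
countable.

Assume (iv). On $\A_*$, the process $X$ is the pointwise sum of a series of independent,
almost surely bounded processes: the drift, the large jumps, the $Z^{r_{k+1},r_k}$, and the
terms of an orthonormal expansion of $\sigma W$. By Kolmogorov's zero-one law,
$\|X\|<\infty$ almost surely. Remove from $X$ its jumps of modulus larger than $1$, and
subtract an independent copy of the result. This gives a symmetric process $Y$ with
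$\|Y\|<\infty$ almost surely. Choose $M$ with $P(\|Y\|>M)\leq1/4$.

Let $\mathcal U$ be a finite family of lower layers. By density of $\A_*$ and continuity in
probability, $\max_{\mathcal U}|Y(U)|\leq\|Y\|$ almost surely. The vector
$(Y(U))_{U\in\mathcal U}$ is the value at time $1$ of a symmetric L\'evy process in
$\R^{\mathcal U}$, whose jumps have maximum norm at most $1$. By L\'evy's inequality, this
process leaves the ball of radius $M$ by time $1$ with probability at most $1/2$. By the
strong Markov property, it leaves the ball of radius $n(M+1)$ by that time with probability at
most $2^{-n}$. Hence
\begin{equation}\label{eq:moment}
E\max_{U\in\mathcal U}|Y(U)|\leq2(M+1)\quad\text{for every finite }\mathcal U .
\end{equation}

Suppose that $I_N=\infty$, and let $\lambda\geq1$. For $r\leq1$, the function $H$ associated
with $Y/\lambda$ is at least $2\lambda^{-2}\big(H(r)-\nu(|x|>1)\big)$. By \eqref{eq:Phi} and
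subadditivity, the integral \eqref{eq:test} diverges for $Y/\lambda$ as well. If $N=2$ or
$\sigma=0$, Proposition \ref{prop:lower} and \eqref{eq:moment} give $\lambda c_N\leq2(M+1)$
for every $\lambda$, which is absurd. If $N\geq3$ and $\sigma>0$, the same contradiction comes
from the planar process $U\mapsto Y(U\times[0,1]^{N-2})$. Indeed, it satisfies
\eqref{eq:moment}, and its Gaussian part makes $I_2$ infinite.
\end{proof}

When the test holds, the version \eqref{eq:LI} is a uniform limit of finite signed measures.
Almost surely, therefore, $X_{U_n}$ converges whenever $\mathbf 1_{U_n}$ converges pointwise,
and the limit is $X_U$ if $\mathbf 1_{U_n}\to\mathbf 1_U$. In particular, the paths are
continuous along decreasing sequences and have limits along increasing ones.

\begin{example}\label{ex}
Let $\sigma=0$. For $N=2$, the test reads
\[
\int_0^1\Big(\int_\R(x^2\wedge r^2)\,\nu(dx)\Big)^{2/3}\frac{dr}{r}<\infty .
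\]
For $N\geq4$, by Fubini's theorem, it reads $\int_{|x|\leq1}|x|^{N/(N-1)}\nu(dx)<\infty$.
\begin{itemize}
\item An $\alpha$-stable process has a bounded version if and only if $\alpha<N/(N-1)$.
\item Let $\nu$ have density $|x|^{-1-p}\log^{-b}(1/|x|)$ near $0$, with $b>1$ if $N=2$. The
test holds if and only if $b>5/2$ when $N=2$, and if and only if $b>1$ when $N\geq3$. Adding
the sharp single-size estimates quoted in the introduction over dyadic sizes would require
$b>7/2$ and $b>p$ respectively.
\item Let $N\geq3$, and let $\nu$ have density
\[
|x|^{-1-p}\big(\log(1/|x|)\big)^{-1}\big(\log\log(1/|x|)\big)^{-b}
\]
near $0$. The test holds if and only if $b>3/2$ when $N=3$, and if and only if $b>1$ when
$N\geq4$. So the moment condition which is exact for $N\geq4$ is not sufficient for $N=3$.
\end{itemize}
\end{example}

\begin{thebibliography}{99}

\bibitem{AF} R.~J. Adler and P.~D. Feigin, On the cadlaguity of random measures,
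\emph{Ann. Probab.} 12 (1984), 615--630.

\bibitem{AMSW} R.~J. Adler, D. Monrad, R.~H. Scissors and R. Wilson, Representations,
decompositions and sample function continuity of random fields with independent increments,
\emph{Stochastic Process. Appl.} 15 (1983), 3--30.

\bibitem{BP} R.~F. Bass and R. Pyke, The existence of set-indexed L\'evy processes,
\emph{Z. Wahrsch. Verw. Gebiete} 66 (1984), 157--172.

\bibitem{BR} A. Basse-O'Connor and J. Rosi\'nski, On the uniform convergence of random series
in Skorohod space and representations of c\`adl\`ag infinitely divisible processes,
\emph{Ann. Probab.} 41 (2013), 4317--4341.

\bibitem{BM} W. Bednorz and R. Martynek, The suprema of infinitely divisible processes,
\emph{Ann. Probab.} 50 (2022), 397--417.

\bibitem{CS} E.~G. Coffman and P.~W. Shor, A simple proof of the $O(\sqrt n\log^{3/4}n)$
upright matching bound, \emph{SIAM J. Discrete Math.} 4 (1991), 48--57.

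\bibitem{Do} J.~R. Dorronsoro, A characterization of potential spaces,
\emph{Proc. Amer. Math. Soc.} 95 (1985), 21--31.

\bibitem{Du79} R.~M. Dudley, Lower layers in $\R^2$ and convex sets in $\R^3$ are not GB
classes, in \emph{Probability in Banach Spaces II}, Lecture Notes in Math. 709, Springer,
1979, 97--102.

\bibitem{Du82} R.~M. Dudley, Empirical and Poisson processes on classes of sets or functions
too large for central limit theorems, \emph{Z. Wahrsch. Verw. Gebiete} 61 (1982), 355--368.

\bibitem{Han} Q. Han, Set structured global empirical risk minimizers are rate optimal in
general dimensions, \emph{Ann. Statist.} 49 (2021); arXiv:1905.12823.

\bibitem{HH} B. Hannebicque and E. Herbin, H\"older regularity of a Wiener integral in
abstract space, arXiv:2006.06060.

\bibitem{HM} E. Herbin and E. Merzbach, The set-indexed L\'evy process: Stationarity, Markov
and sample paths properties, \emph{Stochastic Process. Appl.} 123 (2013), 1638--1670;
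arXiv:1108.0873.

\bibitem{Ka} O. Kallenberg, \emph{Foundations of Modern Probability}, 2nd ed., Springer, 2002.

\bibitem{LS} T. Leighton and P. Shor, Tight bounds for minimax grid matching with applications
to the average case analysis of algorithms, \emph{Combinatorica} 9 (1989), 161--187.

\bibitem{Pe} J. Pedersen, \emph{The L\'evy-It\^o decomposition of an independently scattered
random measure}, MaPhySto Research Report, University of Aarhus, 2003.

\bibitem{Pr} W.~E. Pruitt, The growth of random walks and L\'evy processes,
\emph{Ann. Probab.} 9 (1981), 948--956.

\bibitem{RT} W.~T. Rhee and M. Talagrand, Exact bounds for the stochastic upward matching
problem, \emph{Trans. Amer. Math. Soc.} 307 (1988), 109--125.

\bibitem{Sato} K. Sato, \emph{L\'evy Processes and Infinitely Divisible Distributions},
Cambridge University Press, 1999.

\bibitem{Sh} P.~W. Shor, The average-case analysis of some on-line algorithms for bin packing,
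\emph{Combinatorica} 6 (1986), 179--200.

\bibitem{Ta} M. Talagrand, \emph{Upper and Lower Bounds for Stochastic Processes:
Decomposition Theorems}, 2nd ed., Springer, 2021.

\end{thebibliography}

\end{document}
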